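\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The $c=1$ limit of the unitary Virasoro minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Runkel and Watts on the $c\to1$ limit of the unitary minimal models, for all correlation functions of primary fields on the sphere and on the torus. The rescaled correlation functions converge to explicit integrals of $c=1$ conformal blocks over a continuous spectrum. These integrals are therefore crossing symmetric, reflection positive and modular covariant.

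\medskip\noindent
2020 Mathematics Subject Classification: 17B69, 17B68, 81T40.
\end{abstract}

\maketitle

\section{Introduction}

A sequence of conformal field theories with convergent central charges raises two basic problems.
\begin{enumerate}
\item The chiral problem: find the limits of the modules and of the intertwining operators among them.
\item The correlation problem: decide whether the correlation functions converge, and whether their limits are those of a consistent theory.
\end{enumerate}
In a diagonal rational theory, a correlation function is a finite sum over intermediate modules. The number of terms may grow without bound along the sequence, so a solution of the first problem does not solve the second.

The basic example is the series of unitary minimal models, with central charges $c_p=1-6/p(p+1)$. In 2001 Runkel and Watts \cite{rw} conjectured that they converge to a non-rational theory with $c=1$ and continuous spectrum. They computed its structure constants, which contain a step function, and gave analytic and numerical evidence for its consistency. The theory was later related to Liouville theory \cite{sch,mc} and to a continuous orbifold \cite{gs}, and it is the matter sector of the string theory studied in \cite{berw}. A different limit, with fixed Kac labels, is treated in \cite{row}. The closest earlier result is due to Gavrylenko and Santachiara \cite{gas}, who derived crossing symmetry of the Runkel--Watts four-point function from the Painlev\'e VI tau function. To our knowledge, convergence of the minimal model correlation functions to those of Runkel and Watts has not been proved for any number $N\geq4$ of points.

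We prove this convergence for every $N$, on the sphere and on the torus. Schematically,
\[
(2\e_p)^{N-3}\sum_{y}\prod C_p\;|F_y|^2\ \longrightarrow\ \int\prod C_\infty\;|F_y|^2\,dy,
\qquad \e_p=\frac1{\sqrt{p(p+1)}},
\]
where $C_p$ and $C_\infty$ are structure constants and the $F_y$ are conformal blocks. The limit inherits locality and reflection positivity from the minimal models. For Liouville theory with $c>25$, consistency of such spectral integrals was proved by probabilistic methods \cite{gkrv}.

The starting point is the limit method of Lin \cite{lin}. He identified Verma modules of different central charges through their PBW bases, and obtained intertwining operators at central charge $c_{1,q}$ as limits of those of minimal models. His Kac labels are fixed. Ours grow with $p$ and are summed over, so we need two uniform estimates. The first controls intermediate modules that become degenerate in the limit: the fusion rules force the structure constants to vanish fast enough to cancel the poles of the blocks. The second controls states of large weight. Bounding heavy states by light ones is a familiar idea (cf.\ \cite{hks}). Here it comes from the fact that the logarithm of a correlation function is subharmonic, with logarithmic singularities whose order does not depend on $p$.

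Section 2 recalls the minimal models and states the main theorem. Section 3 gives an upper bound for intertwining operators at bounded level. In Section 4 we construct the limit on the sphere. Section 5 treats the torus and reflection positivity. We make no claim about the boundary states proposed in \cite{rw}, or about surfaces of genus at least two.

\section{Minimal models and the Runkel--Watts theory}

For the representation theory used here see \cite{ik}. Let $M(c,h)$ be the Verma module with highest weight vector $v$, and let $L(c,h)$ be its irreducible quotient. The contravariant form is normalized by $\langle v,v\rangle=1$. We write $W(n)$ for the subspace of level $n$ of a module $W$, and $e_{\mathbb I}v$ for the PBW basis. For small $\e\in\C$ put
\[
\beta=\sqrt{1+\e^2/4}-\e/2,\qquad c=1-6\e^2,\qquad h(x)=\frac{x^2-\e^2}{4},
\]
\[
x_{r,s}=r\beta^{-1}-s\beta,\qquad h_{r,s}=h(x_{r,s}).
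\]
Thus $\beta^{-1}-\beta=\e$. The Kac determinant of $M(c,h)(n)$ is a nonzero constant times $\prod_{rs\leq n}(h-h_{r,s})^{P(n-rs)}$, where $r,s\geq1$ and $P$ is the partition function.

Given $h_1$, there is a unique bilinear form $\Phi$ on $M(c,h')\times M(c,h)$ with $\Phi(v,v)=1$ and
\begin{equation}\label{ward}
\Phi(L_{-k}w',w)-\Phi(w',L_kw)=(\wt w'-\wt w+kh_1)\,\Phi(w',w)
\end{equation}
for all $k\in\Z$ and homogeneous $w,w'$. This condition is unchanged when the two modules are exchanged. If $\Phi$ descends to the irreducible quotients, then $\langle w',V^{n',n}w\rangle=\Phi(w',w)$ defines maps
$V^{n',n}:L(c,h)(n)\to L(c,h')(n')$. The series
\[
V(z)=\sum_{n,n'}z^{h'+n'-h-n-h_1}V^{n',n}
\]
is the primary field of weight $h_1$ between the two modules.

Now let $p\geq3$ and $\e=\e_p$. Then $c=c_p$, $\beta=p\e$, $\beta^{-1}=(p+1)\e$, and every $x_{r,s}$ lies in $\e\Z$. The irreducible $L(c_p,0)$-modules are the $L_x=L(c_p,h(x))$ with $x=|x_{r,s}|$, $1\leq r<p$, $1\leq s\leq p$. They are unitary \cite{gko}. Each such $x$ has two representatives, $(r,s)$ and $(p-r,p+1-s)$. We call these numbers $x$ \emph{labels}. They form the set
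\begin{equation}\label{labels}
X_p=\e\Z_{>0}\setminus\bigcup_{\nu\geq1}[\nu\beta,\nu\beta^{-1}].
\end{equation}
For $x\in X_p$ we put $m(x)=x/\e\in\Z$. Let $\mathcal T$ be the open tetrahedron
\[
\theta_1+\theta_2+\theta_3<2,\qquad \theta_i<\theta_j+\theta_k\quad(\{i,j,k\}=\{1,2,3\}).
\]

\begin{proposition}\label{wang}
(\cite{w}) The fusion rule of three labels is $0$ or $1$. It is $1$ exactly when they have representatives $(r_i,s_i)$ such that $\sum r_i$ and $\sum s_i$ are odd, and both $(r_i/p)_i$ and $(s_i/(p+1))_i$ lie in $\mathcal T$.
\end{proposition}

Such a triple is called \emph{admissible}. For an admissible triple, $\Phi$ descends to the irreducible modules.

Let $\Upsilon_\e$ be the usual Upsilon function, with its argument shifted so that it is even:
\[
\log\Upsilon_\e(y)=\int_0^\infty\Big(y^2e^{-t}-\frac{\sinh^2(yt/2)}{\sinh(\beta t/2)\sinh(t/2\beta)}\Big)\frac{dt}{t}
\qquad(y\text{ near }0).
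\]
It extends to a function that is entire in $y$ and jointly holomorphic for small $\e$. Its zeros, listed with multiplicity, are
\begin{equation}\label{zeros}
\pm\big((k+\tfrac12)\beta+(l+\tfrac12)\beta^{-1}\big),\qquad k,l\geq0.
\end{equation}
In terms of the Barnes function, $\Upsilon_0(y)=\mathsf G(1+y)\mathsf G(1-y)$. For an admissible triple put
\begin{equation}\label{Cp}
C_p(x_1,x_2,x_3)=\frac{\Upsilon_\e(3\e/2)^{1/2}}{\Upsilon_\e(\e/2)^{3/2}}\cdot
\frac{\prod_{\pm,\pm}\big|\Upsilon_\e\big(\frac{x_1\pm x_2\pm x_3}{2}\big)\big|}
{\prod_{i}\big|\Upsilon_\e(x_i+\frac\e2)\Upsilon_\e(x_i-\frac\e2)\big|^{1/2}},
\end{equation}
and put $C_p=0$ for all other triples. These are the structure constants of Dotsenko and Fateev \cite{df} (see also \cite{ffk,pz}), in the form of \cite{z2}. The fields have unit two-point functions, and their signs are chosen in the usual way, so that all the constants are nonnegative. The primary fields of the diagonal minimal model act on $\bigoplus_yL_y\otimes L_y$ by
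\[
\phi_x(z)=\sum_{y,y'}C_p(y,x,y')\,V(z)\otimes V(\bar z),
\]
where $V$ has weight $h(x)$ and goes from $L_y$ to $L_{y'}$.

Fix labels $x_1,\dots,x_N$ with $N\geq4$, and write $h_i=h(x_i)$. We use the following known facts.

\begin{proposition}\label{mm}
(\cite{h1,hk1}) The function
\[
G_p(x;z)=\langle\mathbf 1,\phi_{x_N}(z_N)\cdots\phi_{x_1}(z_1)\mathbf 1\rangle
\]
converges for $|z_1|<\dots<|z_N|$. It extends to a single-valued real-analytic function of $N$ distinct points, with these properties.
\begin{enumerate}
\item It is invariant under permutations of the pairs $(x_i,z_i)$.
\item $G_p(x;z)=\prod_i|f'(z_i)|^{2h_i}\,G_p(x;f(z))$ for every M\"obius map $f$.
\item $G_p=O(|z_i-z_j|^{-2h_i-2h_j})$ as $z_i\to z_j$ with the other points fixed.
\end{enumerate}
The underlying products of chiral fields $V$ converge absolutely in the same region, and they continue to multivalued holomorphic functions of $N$ distinct points.
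\end{proposition}

By (2), $G_p$ is determined by $g_p=\lim_{z_N\to\infty}|z_N|^{4h_N}G_p$ at $z_1=0$, $z_{N-1}=1$. This is a function on the space $\mathcal C$ of distinct points $z_2,\dots,z_{N-2}\in\C\setminus\{0,1\}$. Put $q_j=z_j/z_{j+1}$ for $2\leq j\leq N-2$. When all $|q_j|<1$, we have
\begin{equation}\label{gp}
g_p=\sum_{y}w_p(y)\,|F_y|^2,\qquad w_p(y)=\prod_{j=2}^{N-1}C_p(y_{j-1},x_j,y_j).
\end{equation}
Here $y=(y_2,\dots,y_{N-2})$ runs over tuples of labels, $y_1=x_1$ and $y_{N-1}=x_N$. The conformal blocks are
\begin{equation}\label{block}
F_y=\Omega\sum_{n}a_n(y)\prod_{j=2}^{N-2}q_j^{h(y_j)+n_j},\qquad
\Omega=z_2^{-h_1}\prod_{j=2}^{N-2}z_j^{-h_j},
\end{equation}
\[
a_n(y)=\langle v,V_{N-1}^{0,n_{N-2}}\cdots V_3^{n_3,n_2}V_2^{n_2,0}v\rangle,
\]
where $V_j$ has weight $h_j$ and goes from $L_{y_{j-1}}$ to $L_{y_j}$.

At $\e=0$ and for $y\in(0,\infty)\setminus\Z$, the Verma module $M(1,y^2/4)$ is irreducible and unitary. So \eqref{block} defines a formal series at $\e=0$ whenever all $x_i$ and $y_j$ lie in $(0,\infty)\setminus\Z$. Put $\theta(x)=\dist(x,2\Z)$ and
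\[
\mathcal D=\{(x_1,x_2,x_3):(\theta(x_1),\theta(x_2),\theta(x_3))\in\mathcal T\}.
\]

\begin{definition}
The Runkel--Watts structure constant is
\begin{equation}\label{Cinf}
C_\infty(x_1,x_2,x_3)=\Bigg|\frac{\prod_{\pm,\pm}\Upsilon_0\big(\frac{x_1\pm x_2\pm x_3}2\big)}{\Upsilon_0(x_1)\Upsilon_0(x_2)\Upsilon_0(x_3)}\Bigg|
\end{equation}
on $\mathcal D$, and $0$ elsewhere. Define $w_\infty$ from $C_\infty$ as in \eqref{gp}. The Runkel--Watts correlation function is
\begin{equation}\label{ginf}
g_\infty=\int_{(0,\infty)^{N-3}}w_\infty(y)\,|F_y|^2\,dy\qquad(\e=0).
\end{equation}
We write $G_\infty$ for the corresponding M\"obius covariant function of $N$ points.
\end{definition}

\begin{remark}
The constant used in \cite{rw} is $C_\infty/2$. The factor comes from averaging over the parity condition below. The absolute value in \eqref{Cinf} is harmless, because the quotient is positive on $\mathcal D$. Indeed, it is positive on $\mathcal T$, symmetric, and even in each variable. Adding $1$ to both $x_1$ and $x_2$ multiplies it by a positive multiple of
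\[
\frac{\cos\pi x_3-\cos\pi(x_1+x_2)}{\sin\pi x_1\sin\pi x_2},
\]
and this is positive on $\mathcal D$.
\end{remark}

Our main result is the following.

\begin{theorem}\label{main}
Let $N\geq4$ and $x_1,\dots,x_N\in(0,\infty)\setminus\Z$.
\begin{enumerate}
\item For almost every $y$ with $w_\infty(y)\neq0$, the series \eqref{block} converges when $0<|q_j|<1$. The integral \eqref{ginf} converges there, and it extends to a single-valued real-analytic function on $\mathcal C$.
\item Let $x_i^p\in X_p$ be any labels with $x_i^p\to x_i$ and
\begin{equation}\label{parity}
m(x_1^p)+\dots+m(x_N^p)\equiv N\pmod2 .
\end{equation}
Then $(2\e_p)^{N-3}g_p\to g_\infty$ locally uniformly on $\mathcal C$, together with all derivatives.
\item $G_\infty$ is invariant under all permutations of the pairs $(x_i,z_i)$.
\end{enumerate}
\end{theorem}

By \eqref{labels}, such sequences of labels always exist. If \eqref{parity} fails, then $g_p=0$ by Lemma \ref{fus} below.

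\section{An upper bound at bounded level}

In this section all labels are bounded, and $A\lesssim B$ means $A\leq\mathrm{const}\cdot B$ with a constant independent of $p$. We first describe the limit of the fusion rules.

\begin{lemma}\label{fus}
Let $x_1,x_2,x_3\in X_p$.
\begin{enumerate}
\item If the triple is admissible, then $\sum m(x_i)$ is odd and $(\theta(x_i))_i$ lies within $O(\e)$ of $\mathcal T$.
\item If $\sum m(x_i)$ is odd, the triple lies in a fixed compact subset of $\mathcal D$, and $p$ is large, then the triple is admissible.
\item Suppose the triple is admissible. Then
\[
\dist(x_3,\Z)\leq\dist(x_1,\Z)+\dist(x_2,\Z)+O(\e).
\]
For each integer $\nu$ there are a sign $\sigma$ and an integer $\mu\equiv\nu\pmod 2$ such that
\[
|x_1+\sigma x_2-\mu|\leq|x_3-\nu|+O(\e).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a representative $(r,s)$ put $\kappa=r-s$. Then
\[
x_{r,s}=(\kappa p+r)\e=\kappa+r/p+O(\e),\qquad s/(p+1)=r/p+O(\e).
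\]
So up to $O(\e)$, $\theta(x)$ equals $r/p$ for even $\kappa$ and $1-r/p$ for odd $\kappa$. The other representative has $\kappa$ replaced by $-\kappa-1$.

For representatives as in Proposition \ref{wang}, $\sum\kappa_i$ is even. Hence $\sum m(x_i)\equiv\sum r_i$ is odd. Also, $\mathcal T$ is preserved when $\theta\mapsto1-\theta$ is applied to two coordinates. This gives (1).

For (2), choose the representatives with all $\kappa_i$ even. Then $r_i\equiv s_i\equiv m(x_i)\pmod 2$, and Proposition \ref{wang} applies.

By (1), up to $O(\e)$ the number $\theta(x_3)$ lies between $\theta(x_1+x_2)$ and $\theta(x_1-x_2)$. Both of these are within $\dist(x_1,\Z)+\dist(x_2,\Z)$ of the same element of $\{0,1\}$. This gives the first inequality in (3). For the second, take the smaller of the two if $\nu$ is even, and the larger if $\nu$ is odd.
\end{proof}

For integers $\nu\geq0$ and $\mu\equiv\nu\pmod2$, put
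\[
d=d(\nu,\mu)=\max(|\mu|-\nu,0).
\]

\begin{lemma}\label{Cbound}
Consider admissible triples $(x,x_1,x_2)$ with $p\to\infty$, such that $x\to\nu$ and $x_1,x_2$ converge to non-integers. Put $\delta=|x-\nu|+\e$, and suppose that $x_1+\sigma x_2=\mu+O(\delta)$. Then $C_p(x,x_1,x_2)\lesssim\delta^{d}$.
\end{lemma}

\begin{proof}
By \eqref{zeros}, near an integer $j$ the function $\Upsilon_\e(y)$ is a nonvanishing holomorphic function of $(\e,y)$ times $|j|$ factors $y-\zeta$, where $\zeta=j+O(\e)$. Two arguments in the numerator of \eqref{Cp} are $(\nu\pm\mu)/2+O(\delta)$. Hence the numerator is $O(\delta^{\max(\nu,|\mu|)})$.

The product $\Upsilon_\e(x+\frac\e2)\Upsilon_\e(x-\frac\e2)$ has $2\nu$ zeros near $\nu$. They lie in $[\nu\beta,\nu\beta^{-1}]$, an interval of length $\nu\e$ containing $\nu$. By \eqref{labels}, $x$ is at distance at least $\e$ from this interval. So its distance from each zero is $\gtrsim\delta$, and the denominator of \eqref{Cp} is $\gtrsim\delta^\nu$.
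\end{proof}

We now treat $\e,x,x_1,x_2$ as complex variables. Let $\varphi(w)=\Phi(w,v)$, where $w\in M(c,h(x))$, the field has weight $h(x_1)$, and $v$ has weight $h(x_2)$. By \eqref{ward},
\begin{equation}\label{phi}
\varphi(L_{-k}w)=(\wt w+kh(x_1)-h(x_2))\,\varphi(w)\qquad(k>0).
\end{equation}
With $\Gamma_n$ the Gram matrix at level $n$, put
\[
f_n(x)=\sum_{\mathbb I,\mathbb J}\varphi(e_{\mathbb I}v)\,(\Gamma_n^{-1})_{\mathbb{I},\mathbb{J}}\,\varphi(e_{\mathbb J}v).
\]
This is a rational function of $\beta$, $h=h(x)$, $x_1$ and $x_2$. Let $S_{r,s}v=(L_{-1}^{rs}+\cdots)v$ be the singular vector of level $rs$ at $h=h_{r,s}$. The coefficients of $S_{r,s}$ depend only on $\beta$. We recall two formulas. The first is the fusion polynomial of Feigin and Fuchs, which also gives the upper bound in \cite{lin}.

\begin{proposition}\label{formulas}
\begin{enumerate}
\item (\cite{ff,ik}) At $h=h_{r,s}$,
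\[
\varphi(S_{r,s}v)=\pm4^{-rs}\prod_{k,l}(x_1+x_2+x_{k,l})(x_1-x_2+x_{k,l}),
\]
where $k=1-r,3-r,\dots,r-1$ and $l=1-s,3-s,\dots,s-1$.
\item (\cite{y}) We have $\langle S_{r,s}v,S_{r,s}v\rangle=b_{r,s}(h-h_{r,s})+O((h-h_{r,s})^2)$ with
\[
b_{r,s}=\pm2\prod_{k,l}x_{k,l}.
\]
This product is over all integers $1-r\leq k\leq r$, $1-s\leq l\leq s$ with $(k,l)\neq(0,0),(r,s)$.
\end{enumerate}
\end{proposition}

For irrational $\beta^2$ and $rs\leq n$, the function $f_n$ has at most a simple pole at $h=h_{r,s}$. Its residue is given by Zamolodchikov's formula \cite{z1}:
\begin{equation}\label{res}
\operatorname{Res}_{h=h_{r,s}}f_n=\frac{\varphi(S_{r,s}v)^2}{b_{r,s}}\,f_{n-rs}(x_{r,-s}).
\end{equation}
To see this, put $t=h-h_{r,s}$ and note that $h_{r,s}+rs=h(x_{r,-s})$. The radical at $t=0$ is spanned by the vectors $e_{\mathbb I}S_{r,s}v$. Their Gram matrix is $tb_{r,s}\Gamma_{n-rs}(h_{r,s}+rs)+O(t^2)$, and their pairings with all other vectors are $O(t)$. Now use \eqref{phi}. It follows also that $f_n\prod_{rs\leq n}(h-h_{r,s})$ is regular in all variables, including at rational $\beta^2$.

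\begin{lemma}\label{order}
Fix $\nu$, $\mu$ as above, a sign $\sigma$, and $x_2\in\C$. Let $x$ and $x_1$ be holomorphic functions of $\e$ with
\[
x=\nu+a\e+O(\e^2),\qquad x_1+\sigma x_2=\mu+O(\e),\qquad \pm2a\notin\nu+2\Z_{>0}.
\]
Then $f_n(x)=O(\e^{-d(\nu,\mu)})$ as $\e\to0$.
\end{lemma}

\begin{proof}
We use induction on $n$, starting from $f_0=1$. We have
\[
x_{k,l}=(k-l)+(k+l)\e/2+O(\e^2).
\]
Apply Cauchy's formula in $h$ on the circle $|h-\nu^2/4|=1/8$, where $f_n$ stays bounded. By \eqref{res},
\[
f_n(x)=O(1)+\sum_{rs\leq n,\ |r-s|=\nu}\frac{\varphi(S_{r,s}v)^2}{b_{r,s}(h-h_{r,s})}\,f_{n-rs}(x_{r,-s}).
\]
This is an identity of meromorphic functions of $\e$. Fix a term, and put $j=\min(r,s)$, so that $r+s=\nu+2j$. We compute the orders of its factors at $\e=0$.

The vanishing factors of $b_{r,s}$ are those with $k=l$, and each has order one. There are $2j-1$ of them if $\nu>0$, and $2j-2$ if $\nu=0$. By the condition on $a$, the order of $h-h_{r,s}$ is $1$ in the first case and $2$ in the second. So the denominator has order exactly $2j$.

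In Proposition \ref{formulas}(1), exactly $\max(j-d/2,0)$ pairs satisfy $k-l=-\mu$. So $\varphi(S_{r,s}v)^2$ has order at least $\max(2j-d,0)$.

Finally, $x_{r,-s}=(\nu+2j)+(r-s)\e/2+O(\e^2)$ satisfies the hypothesis of the lemma with $\nu+2j$ in place of $\nu$. By induction, the last factor has order at least $-\max(d-2j,0)$.

The order of the term is therefore at least
\[
\max(2j-d,0)-2j-\max(d-2j,0)=-d. \qedhere
\]
\end{proof}

We return to $\e=\e_p$. For an admissible triple, let $\|\varphi\|_n$ be the norm of $\varphi$ on the Hilbert space $L_x(n)$.

\begin{proposition}\label{primary}
Fix $n$, $\Lambda$, and a compact set $K\subset(0,\infty)\setminus\Z$. For admissible triples with $x\leq\Lambda$ and $x_1,x_2\in K$,
\[
C_p(x,x_1,x_2)\,\|\varphi\|_n^2\lesssim1 .
\]
\end{proposition}

\begin{proof}
We first show that for $p>2n$ the function $f_n$ is regular at $x$, with value $\|\varphi\|_n^2$. This is clear if $\Gamma_n$ is invertible at $x$. Otherwise $h(x)=h_{r,s}$ for a pair with $rs\leq n$, and the pair is unique because $p>2n$. Put $t=h-h_{r,s}$. The Kac determinant vanishes to order $P(n-rs)$ at $t=0$. The radical has at least this dimension, since it contains the descendants of $S_{r,s}v$, and so it has exactly this dimension. Admissibility implies that $\varphi$ vanishes on the radical. In a basis adapted to the radical we therefore have
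\[
\Gamma_n=\begin{pmatrix}A&tB\\ tB^{\mathrm t}&tE\end{pmatrix},\qquad \varphi=(\varphi',t\varphi''),
\]
with $A$ and $E$ invertible at $t=0$. Hence $f_n=\varphi'A^{-1}\varphi'^{\,\mathrm t}+O(t)$, which proves the claim.

It suffices to prove the bound along sequences of convergent triples with $p\to\infty$. If the limit of $x$ is not an integer, both $C_p$ and $f_n(x)$ converge. So let $x\to\nu\in\Z$, and put $\delta=|x-\nu|+\e$. By Lemma \ref{fus}(3), after passing to a subsequence, there are fixed $\sigma$ and $\mu\equiv\nu$ with
\[
u:=x_1+\sigma x_2-\mu=O(\delta).
\]
By Lemma \ref{Cbound}, it remains to show that $|f_n(x)|\lesssim\delta^{-d}$.

Let $\xi_1,\dots,\xi_e$ be those among the functions $\pm x_{r,s}$, $rs\leq n$, that equal $\nu$ at $\e=0$. The function
\[
R=f_n(\xi)\prod_{i=1}^e(\xi-\xi_i)
\]
is holomorphic in $(\e,\xi-\nu,u)$ near the origin, and in $x_2$. By Lemma \ref{order}, $R=O(\e^{e-d})$ on every line $(\e,a\e,b\e)$ with $a$ outside a discrete set. So for every $x_2$, the Taylor series of $R$ in these three variables has no term of degree less than $e-d$. At our parameters this gives $|R|\lesssim\delta^{e-d}$ on the circle $|\xi-x|=\e/2$.

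Both $x$ and the $\xi_i$ lie in $\e\Z$, and $\xi_i=\nu+O(\e)$. Thus on the circle $|\xi-\xi_i|\geq\e/2$ and $|\xi-\xi_i|\geq|x-\nu|-O(\e)$. It follows that $|\xi-\xi_i|\gtrsim\delta$, and so $|f_n(\xi)|\lesssim\delta^{-d}$ on the circle. The only possible pole of $f_n$ inside the circle is at $x$, where we have shown that $f_n$ is regular. The maximum principle completes the proof.
\end{proof}

\begin{proposition}\label{bounded}
Fix $\Lambda$ and a compact set $K\subset(0,\infty)\setminus\Z$. Let $(y,x,y')$ be admissible, with $x\in K$ and $y,y'\leq\Lambda$. Let $V$ be the field of weight $h(x)$ from $L_y$ to $L_{y'}$. Then
\[
C_p(y,x,y')\,\|V^{n',n}\|^2\lesssim1\qquad(n,n'\leq\Lambda).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{fus}(3), for large $p$ at least one of $y,y'$ has distance at least $\dist(K,\Z)/3$ from $\Z$. By the symmetry of $\Phi$, we may suppose that it is $y$. The Gram matrices of $M(c_p,h(y))$ at levels up to $\Lambda$ are then uniformly close to positive definite matrices at $c=1$. So a unit vector of $L_y(n)$ is a combination of the $e_{\mathbb I}v$ with bounded coefficients.

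By \eqref{ward}, $\Phi(w',L_{-k}w)$ is a combination of $\Phi(L_kw',w)$ and $\Phi(w',w)$ with bounded coefficients. The operators $L_k$, $k>0$, are uniformly bounded at bounded levels of the unitary module $L_{y'}$. Indeed, if $\lambda_n$ is the norm of $L_k$ on level $n$, the commutation relations give
\[
\lambda_n^2\leq\lambda_{n-k}^2+2k(h(y')+n-k)+c(k^3-k)/12\qquad(n\geq k),
\]
and $\lambda_n=0$ for $n<k$. Induction on the length of $\mathbb I$ now gives $\|V^{n',n}\|\lesssim\max_{l\leq n'}\|\varphi\|_l$. Apply Proposition \ref{primary}.
\end{proof}

\section{Construction of the limit}

\begin{convention}
We fix labels $x_i^p\to x_i$ as in Theorem \ref{main}, and put $k=N-3$. As in \cite{lin}, all Verma modules are identified through their PBW bases. Constants in $\lesssim$ do not depend on $p$.
\end{convention}

We shall use the Bernstein--Walsh inequality (cf.\ \cite{ran}). If $U$ is subharmonic on $\C$ and $U(z)\leq D\log|z|+O(1)$ at infinity, then
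\begin{equation}\label{bw}
U(z)\leq\max_{|w-a|=\rho}U(w)+D\log^+\frac{|z-a|}{\rho}.
\end{equation}
The constant in the $O(1)$ does not appear in the conclusion. This is what makes the next estimate uniform in $p$.

\begin{proposition}\label{doubling}
Let $B\subset\mathcal C$ be a product of closed discs of positive radii, and let $K\subset\mathcal C$ be compact. Then $\sup_Kg_p\lesssim\sup_Bg_p$.
\end{proposition}

\begin{proof}
Fix $M>4\sup_{i,p}h(x_i^p)$ and put
\[
Q=g_p\prod_{1\leq i<j\leq N-1}|z_i-z_j|^M.
\]
Regard $Q$ as a function of one variable $z_i$. Since $w_p\geq0$, the function $g_p$ is locally a finite sum of squared moduli of holomorphic functions. So $\log Q$ is subharmonic away from the other points. By Proposition \ref{mm}(3), $Q$ tends to $0$ at each of those points. Hence $\log Q$ is subharmonic on $\C$, or identically $-\infty$. By Proposition \ref{mm}(2) and (3), $g_p=O(|z_i|^{2h_N-2h_i})$ at infinity. Thus $Q=O(|z_i|^{NM})$.

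Take $z\in K$ with $Q(z)>0$. By \eqref{bw}, we can move $z_i$ to a point on the boundary of the $i$th disc of $B$ while decreasing $Q$ by at most a bounded factor. The new configuration again lies in $\mathcal C$, because $Q$ vanishes at collisions. Doing this for $i=2,\dots,N-2$ in turn gives $\sup_KQ\lesssim\sup_BQ$. Finally, $Q/g_p$ is independent of $p$, and it is bounded above and below on $K\cup B$.
\end{proof}

Choose such a $B$ inside a region $\{0<|q_j|\leq t_0\}$ with $t_0<1$. We prove Theorem \ref{main} in five steps.

\medskip
\textbf{Step 1.} We compare $g_p$ with a series of positive terms. Put
\[
E(y,n)=\sum_j(h(y_j)+n_j),\qquad Z_p(t)=\sum_{y,n}w_p(y)|a_n(y)|^2\,t^{2E(y,n)}
\]
for $0<t<1$. By Parseval's identity, $Z_p(t)$ is the average of $g_p/|\Omega|^2$ over the torus $|q_j|=t$. This torus is a compact subset of $\mathcal C$, and $|\Omega|^{\pm1}\lesssim1$ on compact sets. So Proposition \ref{doubling} gives
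\begin{equation}\label{Zg}
Z_p(t)\lesssim\sup_Bg_p\qquad\text{for each }t<1.
\end{equation}

For a set $J$ of pairs $(y,n)$, define $Z_p^J$ by keeping only the terms in $J$. Define $g_p^J$ by keeping only these terms inside the blocks in \eqref{gp}. Since $h(y_j)\geq0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{gZ}
g_p^J\leq|\Omega|^2\,(1-(t/t')^2)^{-k}\,Z_p^J(t')\qquad\text{when }|q_j|\leq t<t'<1.
\end{equation}

For an integer $\Lambda\geq5$, let $J_\Lambda$ be the set where all $y_j\leq\Lambda$ and all $n_j\leq\Lambda$. Let $J_\Lambda'$ be its complement. On $J_\Lambda'$ we have $E\geq\Lambda$. Hence
\begin{equation}\label{tail}
Z_p^{J_\Lambda'}(t)\leq(t/t')^{2\Lambda}Z_p(t')\qquad(t<t'<1).
\end{equation}

Define $Z_\infty$, $Z_\infty^J$ and $g_\infty^J$ in the same way, with $\e=0$ and an integral over $y$. Inequalities \eqref{gZ} and \eqref{tail} hold for them too.

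\medskip
\textbf{Step 2.} We show that for fixed $\Lambda$, $t$ and $q$,
\begin{equation}\label{trunc}
(2\e)^kZ_p^{J_\Lambda}(t)\to Z_\infty^{J_\Lambda}(t)<\infty,\qquad
(2\e)^kg_p^{J_\Lambda}\to g_\infty^{J_\Lambda}.
\end{equation}
The modulus of $a_n(y)$ is at most the product of the norms of its factors. So Proposition \ref{bounded} gives
\begin{equation}\label{term}
w_p(y)|a_n(y)|^2\lesssim1\qquad\text{on }J_\Lambda .
\end{equation}

Let $\mathcal H\subset[0,\Lambda]^k$ be the set where some $y_j$ is an integer, or some $y_{j-1}\pm x_j\pm y_j$ is an even integer. It lies in finitely many hyperplanes. For $\e<\eta$, its $\eta$-neighbourhood contains $O(\eta\e^{-k})$ points of $\e\Z^k$. By \eqref{term}, these points contribute $O(\eta)$ to the left sides of \eqref{trunc}.

Outside this neighbourhood, and for large $p$, every point of $\e\Z^k$ is a tuple of labels. The boundary of $\mathcal D$ lies in the planes $x_1\pm x_2\pm x_3\in2\Z$. So by Lemma \ref{fus}, all the triples occurring in $w_p(y)$ are admissible exactly when they all lie in $\mathcal D$ and
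\begin{equation}\label{par2}
m(y_{j-1})+m(x_j^p)+m(y_j)\ \text{ is odd for every }j.
\end{equation}
These conditions determine the parity of each $m(y_j)$, and they are consistent by \eqref{parity}. They therefore select one coset of $2\e\Z^k$.

On this coset, still outside the neighbourhood, $w_p-w_\infty\to0$ uniformly by \eqref{Cp} and \eqref{Cinf}. In PBW bases, $a_n(y)$ is a rational function of the central charge and the weights, whose denominator is a product of Kac determinants. These do not vanish at $c=1$ away from $\mathcal H$. So $a_n(y)$ also converges uniformly.

The left sides of \eqref{trunc} are thus Riemann sums of mesh $2\e$, up to an error $O(\eta)$. The limiting integrands are bounded off $\mathcal H$ by \eqref{term}. Letting $\eta\to0$ proves \eqref{trunc}.

\medskip
\textbf{Step 3.} We bound the whole sum. Fix $t_0<t_1<t_2<1$. By \eqref{Zg} and \eqref{gZ},
\[
Z_p(t_2)\lesssim\sup_Bg_p\lesssim Z_p(t_1).
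\]
By \eqref{tail}, there is then a $\Lambda$, independent of $p$, such that
\[
Z_p^{J_\Lambda'}(t_1)\leq\tfrac12Z_p(t_1).
\]
Since $Z_p(t_1)$ is finite, it follows that $Z_p(t_1)\leq2Z_p^{J_\Lambda}(t_1)$. By Step 2 this is $\lesssim\e^{-k}$. Using \eqref{Zg} and Proposition \ref{doubling} once more, we obtain
\begin{equation}\label{unif}
\e^kZ_p(t)\lesssim1,\qquad \e^k\sup_Kg_p\lesssim1
\end{equation}
for each $t<1$ and each compact $K\subset\mathcal C$.

\medskip
\textbf{Step 4.} We pass to the limit in the region $0<|q_j|<1$. By \eqref{trunc}, \eqref{unif} and monotone convergence, $Z_\infty(t)<\infty$ for every $t<1$. Hence for almost every $y$ with $w_\infty(y)\neq0$, the series \eqref{block} converges throughout the region. By \eqref{gZ}, the integral \eqref{ginf} is finite there.

Minkowski's inequality gives
\[
\big|g_p^{1/2}-(g_p^{J_\Lambda})^{1/2}\big|^2\leq g_p^{J_\Lambda'},
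\]
and likewise for $p=\infty$. By \eqref{gZ}, \eqref{tail} and \eqref{unif}, $\e^kg_p^{J_\Lambda'}$ tends to $0$ as $\Lambda\to\infty$, uniformly in $p$. Also $g_\infty^{J_\Lambda'}\to0$. Together with \eqref{trunc}, this shows that $(2\e)^kg_p\to g_\infty$ pointwise in the region.

\medskip
\textbf{Step 5.} We extend the convergence to $\mathcal C$. Let $\widetilde{\mathcal C}$ be the universal cover of $\mathcal C$. The blocks of the minimal models are holomorphic on $\widetilde{\mathcal C}$, and \eqref{gp} holds there by analytic continuation. Consider
\[
\mathcal K_p(z,z')=(2\e)^k\sum_yw_p(y)F_y(z)\overline{F_y(z')}.
\]
This kernel is holomorphic in $z$ and antiholomorphic in $z'$. It satisfies
\[
|\mathcal K_p(z,z')|^2\leq(2\e)^{2k}g_p(z)g_p(z'),
\]
so by \eqref{unif} and Montel's theorem the $\mathcal K_p$ form a normal family.

By Step 4, any two limits of subsequences agree on an open part of the diagonal. A kernel of this type is determined by such a restriction. Hence the whole sequence converges locally uniformly, with all derivatives. The restriction of the limit to the diagonal is real-analytic. It is single-valued on $\mathcal C$ because every $g_p$ is. This proves parts (1) and (2) of Theorem \ref{main}.

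The factor relating $G_p$ to $g_p$ depends continuously on the weights, so $(2\e)^kG_p\to G_\infty$. Condition \eqref{parity} does not depend on the order of the labels. Part (3) therefore follows from Proposition \ref{mm}(1), and the proof of Theorem \ref{main} is complete.

\section{Further extension}

We now turn to the torus $\C/(\Z+\tau\Z)$ with $N\geq1$ points. Put $z_1=0$, $z_{N+1}=\tau$, and $q_j=e^{2\pi i(z_{j+1}-z_j)}$ for $1\leq j\leq N$. Let $y=(y_1,\dots,y_N)$ and $y_0=y_N$. Let $V_j$ be the field of weight $h_j$ from $L_{y_j}$ to $L_{y_{j-1}}$. Define $F_y$, $g_p$ and $g_\infty$ as in \eqref{block}, \eqref{gp} and \eqref{ginf}, now with $j$ running from $1$ to $N$ and with
\[
\Omega=e^{-\pi i\tau c/12},\qquad
a_n(y)=\operatorname{Tr}\big(V_1^{n_N,n_1}V_2^{n_1,n_2}\cdots V_N^{n_{N-1},n_N}\big).
\]
In this section $\mathcal C$ is the space of $(z_2,\dots,z_N,\tau)$ such that $\im\tau>0$ and $z_1,\dots,z_N$ are distinct on the torus.

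The following facts about the minimal models are known \cite{h2,hk2}. The blocks converge for $0<|q_j|<1$, and they continue holomorphically to the universal cover of $\mathcal C$. The function $g_p$ is single-valued on $\mathcal C$ and doubly periodic in each point. Extended to all $z_1$ by translation invariance, it satisfies (1) and (3) of Proposition \ref{mm}. Finally, with $H=\sum h_i$,
\begin{equation}\label{mod}
g_p\Big(\frac{z}{\alpha_3\tau+\alpha_4},\frac{\alpha_1\tau+\alpha_2}{\alpha_3\tau+\alpha_4}\Big)=|\alpha_3\tau+\alpha_4|^{2H}g_p(z,\tau)
\end{equation}
for all $\left(\begin{smallmatrix}\alpha_1&\alpha_2\\ \alpha_3&\alpha_4\end{smallmatrix}\right)\in SL_2(\Z)$.

\begin{theorem}\label{torus}
Let $N\geq1$ and $x_i\in(0,\infty)\setminus\Z$, and let $x_i^p\to x_i$ be labels satisfying \eqref{parity}. The torus integral $g_\infty$ converges for $0<|q_j|<1$ and extends real-analytically to $\mathcal C$. Moreover,
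\[
\tfrac12(2\e_p)^Ng_p\to g_\infty
\]
locally uniformly on $\mathcal C$, with all derivatives. Consequently $g_\infty$ is doubly periodic, is symmetric in the pairs $(x_i,z_i)$, and satisfies \eqref{mod} with $H=\sum x_i^2/4$.
\end{theorem}

\begin{proof}
We need a replacement for Proposition \ref{doubling}. That is, we need a compact set $B$ inside a region $\{0<|q_j|\leq t_0\}$, $t_0<1$, such that $\sup_Kg_p\lesssim\sup_Bg_p$ for every compact $K\subset\mathcal C$.

Put $\ell=\im\tau$. Let $\vartheta_1$ be the odd Jacobi theta function and $\eta$ the Dedekind function. The Green function
\[
\gamma_\tau(z)=\log|\vartheta_1(z|\tau)/\eta(\tau)|-\pi(\im z)^2/\ell
\]
is doubly periodic and modular invariant, and it satisfies $\Delta\gamma_\tau=2\pi\delta_0-2\pi/\ell$. The product formula for $\vartheta_1$ shows that, uniformly for $\ell\geq\frac12$,
\begin{equation}\label{green}
\gamma_\tau(z)=\log\min(1,\dist(z,\Z+\tau\Z))+O(\ell).
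\end{equation}
With $M$ as before, put
\[
U=\log g_p+M\sum_{i<j}\gamma_\tau(z_i-z_j)-4H\log|\eta(\tau)|.
\]
By \eqref{mod}, $U$ is modular invariant. We may suppose that $g_p$ is not identically zero.

First fix $\tau$ with $\ell\geq\frac12$, and vary one point $z_i$. As in Proposition \ref{doubling}, $U$ tends to $-\infty$ at collisions, and $\Delta U\geq-2\pi(N-1)M/\ell$ on the whole torus. So unless $U\equiv-\infty$ in this variable, the Riesz representation gives
\[
U=\mathrm{const}+\int\gamma_\tau(z_i-w)\,d\lambda(w),
\]
where $\lambda$ is a positive measure of mass $(N-1)M$. By \eqref{green}, $U$ exceeds its average over any circle of radius $1/(8N)$ by at most $O(\ell)$. We move $z_2,\dots,z_N$ in turn, as before, and obtain
\begin{equation}\label{move}
W(\tau):=\sup_zU(z,\tau)\leq\max_{z\in B_\tau}U(z,\tau)+O(\ell)\qquad(\ell\geq\tfrac12).
\end{equation}
Here $B_\tau$ is the product of the discs $|z_j-(j-1)\tau/N|\leq1/(8N)$, and the error is independent of $p$. On $B_\tau$ we have $|q_j|\leq t_0:=e^{-\pi/(2N)}$.

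Next we vary $\tau$. For each $p$, the function $g_p/|\Omega|^2$ is bounded on $\{|q_j|\leq t_0\}$. So \eqref{green} and \eqref{move} give
\[
W(\tau)\leq D\ell+D_p\qquad(\ell\geq\tfrac12),
\]
with $D$ independent of $p$. Write $z_j=a_j\tau+b_j$ with real $a_j,b_j$. For fixed $a_j,b_j$, the terms $\gamma_\tau(z_i-z_j)$ are harmonic in $\tau$, so $U$ is subharmonic in $\tau$. Hence the upper semicontinuous regularization $W^*$ of $W$ is subharmonic and $SL_2(\Z)$-invariant. It therefore descends to a subharmonic function of the modular invariant $\mathsf j\in\C$; the two branch points are removable because $W^*$ is locally bounded above. At infinity,
\[
W^*\leq\frac{D}{2\pi}\log|\mathsf j|+O(1).
\]

Choose a compact set $A\subset\{\ell\geq\frac12\}$ whose interior contains a preimage of every point with $|\mathsf j|\leq1$. Put $B=\bigcup_{\tau\in A}B_\tau\times\{\tau\}$. By \eqref{bw} and \eqref{move},
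\[
\sup_KU\leq\sup_AW+O(1)\leq\sup_BU+O(1),
\]
with errors independent of $p$. Since $U-\log g_p$ is uniformly bounded on $K\cup B$, this is the required estimate.

Steps 1--5 now apply with $k=N$, with two changes in Step 2. The bound \eqref{term} acquires a bounded factor from the trace. Also, on a cycle the conditions \eqref{par2} select two cosets of $2\e\Z^N$ instead of one, which accounts for the factor $\frac12$. The set $\mathcal H$ still lies in finitely many hyperplanes; for $N=1$ this uses $x_1\notin2\Z$.
\end{proof}

Finally, we return to the sphere and show that the limit is reflection positive.

\begin{theorem}\label{rp}
Consider finitely many configurations $(x^\alpha,z^\alpha)$. Suppose that each consists of $N_\alpha\geq2$ distinct points of the punctured unit disc, with all $x_i^\alpha\in(0,\infty)\setminus\Z$. Then the matrix
\[
\Big(\prod_i|z_i^\alpha|^{-(x_i^\alpha)^2}\;G_\infty\big(x^\alpha,x^{\alpha'};1/\bar z^\alpha,z^{\alpha'}\big)\Big)_{\alpha,\alpha'}
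\]
is positive semidefinite.
\end{theorem}

\begin{proof}
By continuity we may assume that the points of each configuration have distinct moduli. Approximate every $x_i^\alpha$ by labels with odd $m$. Then \eqref{parity} holds for every entry of the matrix.

The symmetry of $\Phi$ and the reality of $C_p$ give
\[
\phi_x(z)^*=|z|^{-4h(x)}\phi_x(1/\bar z).
\]
So the corresponding matrix for $G_p$, with exponents $-4h(x_i^\alpha)$, is a Gram matrix. Its vectors are the radially ordered products of the fields of each configuration, applied to $\mathbf 1$. Multiply the row and the column of index $\alpha$ by $(2\e_p)^{N_\alpha-3/2}$. The matrix stays positive semidefinite, and by Theorem \ref{main} it converges to the matrix in the statement.
\end{proof}

\end{document}
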